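\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\I}{\mathtt{R}_+}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\pc}{\bullet}
\newcommand{\lo}{\mathtt{lo}}
\newcommand{\hi}{\mathtt{hi}}
\newcommand{\id}{\mathtt{id}}
\DeclareMathOperator{\El}{\mathtt{El}}
\DeclareMathOperator{\Tr}{\mathtt{Tr}}
\DeclareMathOperator{\Eq}{\mathtt{Eq}}
\DeclareMathOperator{\Path}{\mathtt{Path}}
\DeclareMathOperator{\Sing}{\mathtt{Sing}}
\DeclareMathOperator{\Sch}{\mathtt{Sch}}
\DeclareMathOperator{\Form}{\mathtt{Form}}
\DeclareMathOperator{\Acc}{\mathtt{Acc}}
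\DeclareMathOperator{\rev}{\mathtt{rev}}
\DeclareMathOperator{\lift}{\mathtt{lift}}
\DeclareMathOperator{\snd}{\mathtt{snd}}
\DeclareMathOperator{\src}{\mathtt{src}}
\DeclareMathOperator{\tgt}{\mathtt{tgt}}
\DeclareMathOperator{\out}{\mathtt{out}}

\begin{document}

\title{When Moore Path Models of Type Theory Are Univalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orton and Pitts modelled intensional type theory, without Kan filling, by Moore paths over an ordered ring in a topos. They asked whether such a model can have a univalent universe. We prove that a Grothendieck topos with a connected ordered ring has enough univalent fibrations if and only if $0\neq1$ and Hurewicz's uniformization theorem holds in it, or equivalently $0\neq 1$ and the schedule theorem of Dyer and Eilenberg holds in it. Given also an induction principle for paths, every fibration belongs to a univalent universe closed under the usual type formers and homotopy pushouts. The construction needs neither a tiny interval nor cofibrations, and an Eilenberg swindle takes the place of glueing. It yields a model of univalent type theory in Johnstone's topological topos. We also give a non-truncated Moore path model in which no univalent universe contains the natural numbers.
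\end{abstract}

\maketitle

\section{Introduction}

The standard models of Homotopy Type Theory~\cite{HoTT} ask a great deal of a type. In simplicial and cubical sets it must have fillers for horns or open boxes of every dimension, and a universe is obtained by classifying the families that have them~\cite{KL,CCHM}. Orton and Pitts~\cite{OP} found that much less is needed for everything except univalence. Starting from a totally ordered ring $\R$ in a topos $\E$, they interpret identity types by Moore paths and require of a family only that its elements can be transported along paths. Every object of $\E$ is then a closed type. Their universes are not univalent, and they leave open whether any model of this kind has one that is. The obstacle they point to is that the cubical construction of universes uses a right adjoint to the path functor~\cite{LOPS}, which the total order appears to exclude.

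This paper answers the question and identifies the property of $\R$ on which the answer depends. That property is an old one. Hurewicz~\cite{Hur} proved that a map which is a fibration over each member of a suitable open cover is a fibration. Dyer and Eilenberg~\cite{DE} derived this \emph{uniformization theorem} from their \emph{schedule theorem}: a Moore path can be cut, continuously in the path, into finitely many pieces that each lie in one member of the cover. Both statements make sense in $\E$ for the cover of $\R$ by $\{x\leq 1\}$ and $\{x\geq0\}$, but they need not be true there.

Let $\E$ be a Grothendieck topos and let $\R$ be connected. Our first main result (Theorem~\ref{thm:main}) is that the following are equivalent:
\begin{itemize}
\item in every slice of $\E$, every fibration is a re-indexing of a univalent one;
\item $0\neq1$ and the uniformization theorem holds;
\item $0\neq1$ and the schedule theorem holds.
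\end{itemize}
The second (Theorem~\ref{thm:univ}) concerns universes closed under type formers. Suppose in addition that passing to paths preserves well-foundedness of relations. Then every fibration belongs to a univalent Tarski-style universe that is strictly closed under $\Sigma$-, $\Pi$-, identity, sum and $W$-types and under homotopy pushouts, and there is an infinite hierarchy of such universes.

In Section~\ref{sec:models} we verify both hypotheses for Johnstone's topological topos~\cite{Joh}. This gives a model of univalent type theory in which every sequential space is a type and every Hurewicz fibration between such spaces is a dependent type. They also hold for the gros topos of~\cite{OP}. If the local covers defining that topos are replaced by finite ones, the model is still non-truncated, but univalence becomes impossible.

Our universes do not classify fibrations. They are generated inductively, with a path for each equivalence, and this raises three problems. The first is to define the decoding family over such a path, which we do by an Eilenberg swindle (Section~\ref{sec:lines}). The second is to transport along an arbitrary path in the universe, which may enter and leave the generating paths in an uncontrolled way. This is what schedules are for (Section~\ref{sec:compl}). The third is to show that the resulting recursion terminates (Section~\ref{sec:univ}).

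\subsection*{Metatheory and internal language}

We work in ZFC with Grothendieck's axiom of universes, and use the extensional type theory of $\E$ informally, as in~\cite{OP}. Reasoning under hypotheses in that language amounts to working in a slice of $\E$.

We use the following result of Gratzer, Shulman and Sterling~\cite{GSS}. For each sufficiently large inaccessible $\kappa$, the relatively $\kappa$-compact morphisms of $\E$ have a generic family, over an object $\V$, which satisfies \emph{realignment}. This means that a classifying square for the restriction of such a morphism to a subobject of its base extends to a classifying square for the whole morphism. An increasing sequence of such cardinals gives a cumulative hierarchy $\V_0\subseteq\V_1\subseteq\cdots$ in which $\V_i$ is $\kappa_{i+1}$-compact and codes for type formers can be chosen to commute with the inclusions.

A \emph{family} over $\Gamma$ is a morphism from $\Gamma$ to some $\V_i$. This fixes the category with families (CwF) of $\E$. Since $\kappa_0$ may be as large as we like, any given morphism of $\E$ can be regarded as a family. We write $\V$ and $\kappa$ for one level of the hierarchy.

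\section{Fibrations and Cylinders}

Throughout, $\E$ is a Grothendieck topos and $\R$ is an ordered commutative ring in it, in the sense of~\cite[Definition~2.1]{OP}. The order satisfies $(\forall i,j)\;i\leq j\vee j\leq i$, so functions may be defined by cases that agree on their overlap. No division is available. We write $\I$ for the positive cone.

\emph{We assume throughout that $\R$ is connected}~\cite[Definition~6.1]{OP}. Hence every decidable predicate on $\I$ is constant, and a path in a countable coproduct stays in one summand. These assumptions are inherited by slices.

A \emph{path} $p$ in $X$ is a function $\I\to X$ together with a \emph{shape} $|p|:\I$ such that $p\,s=p\,|p|$ for all $s\geq|p|$. It is \emph{degenerate} if $|p|=0$. We write $\wp X$ for the object of paths and $x\sim y$ for the paths from $x$ to $y$. The composite $q\pc p$ traverses $p$ first, and $\rev p$ is the reverse of $p$. For $u\leq v$ the subpath $p|_{[u,v]}$ has shape $v-u$.

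\begin{defi}[fibrations]
Let $A$ be a family over $\Gamma$ and $p:\wp\Gamma$. The object $\Tr(p)$ of \emph{transports along $p$} consists of the functions $A(p\,0)\to A(p\,|p|)$ that are the identity if $|p|=0$. A \emph{tap structure} on $A$ is an element $p\mapsto p_*$ of $\prod_p\Tr(p)$. A \emph{fibration} is a family with a tap structure.
\end{defi}

We use the following results of~\cite[Sections~4 and~5]{OP}.
\begin{itemize}
\item Fibrations form a CwF $\Fib$, whose elements are arbitrary sections. Constant families are fibrations. The $\Sigma$-, $\Pi$-, sum and $W$-types of fibrations, and the families $x\sim y$, have tap structures that are stable under re-indexing. Transport in $\Sigma\,A\,B$ acts on first components by transport in $A$.
\item The families $x\sim y$ are identity types in $\Fib$ and satisfy function extensionality.
\item For $p:x\sim y$ and $a:A\,x$ there is a path $\lift(p,a):(x,a)\sim(y,p_*a)$ over $p$. A path $r:(x,a)\sim(y,b)$ over $p$ gives a path $\snd r:p_*a\sim b$. Both operations preserve degeneracy and are stable under re-indexing.
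\end{itemize}
So in every slice we may use those results of~\cite{HoTT} that depend only on function extensionality. We write $A\simeq B$ for the object of functions equipped with a contraction of each homotopy fibre. Its definition does not involve tap structures.

\begin{defi}[univalence]
A fibration $\El$ over $U$ is \emph{univalent} if $\sum_{a:U}(\El a\simeq\El b)$ is contractible for all $b:U$. Equivalently, transport is an equivalence from $a\sim b$ to $\El a\simeq\El b$ for all $a,b:U$ \cite[Section~5.8]{HoTT}.
\end{defi}

\begin{lem}[retracts and towers]\label{lem:retract}
A fibrewise retract of a fibration is a fibration. Given fibrations $A_0$ over $\Gamma$, $A_1$ over $\Gamma.A_0$, and so on, the family of sequences $(a_0,a_1,\dots)$ is a fibration over $\Gamma$.
\end{lem}
\begin{proof}
For a retract with inclusion $i$ and retraction $r$, use $r\circ p_*\circ i$. For a tower, the transports in the finite iterated $\Sigma$-types commute with the projections, so they pass to the limit.
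\end{proof}

Let $\Path_D(x,y)$ be the object of functions $[0,1]\to D$ from $x$ to $y$. It is a retract of $x\sim y$, by the map sending $p$ to $\bar p=\lambda t.\,p(t\cdot|p|)$. So it is a fibration when $D$ is, and it is contractible when $D$ is.

\begin{defi}[cylinders]
A \emph{graph} is a pair of morphisms $\src,\tgt:E\to Y$. For an integer $n\geq1$, its \emph{cylinder of length $n$} is the quotient of $Y+(E\times[0,n])$ by $[e,0]=\src e$ and $[e,n]=\tgt e$. Each edge $e$ gives a path $\hat e:\src e\sim\tgt e$ of shape $n$ in the cylinder.
\end{defi}

\begin{lem}[cylinder induction]\label{lem:ind}
Let $Q$ be a fibration over a cylinder and $q$ a section of it over $Y$. Suppose given for each edge a path $\delta_e:\hat e_*\,q(\src e)\sim q(\tgt e)$. Then $q$ extends to a section over the cylinder. If $n=1$, the dependent action of this section on $\hat e$ is homotopic to $\delta_e$.
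\end{lem}
\begin{proof}
Fix $e$ and re-index $Q$ to $[0,n]$. Let $\tau_{u,v}$ be transport along the unit speed path from $u$ to $v$, so that $\tau_{u,u}=\id$. Lifting the path from $0$ to $n$ and then following $\delta_e$ gives a path $z$ in the total space from $(0,q(\src e))$ to $(n,q(\tgt e))$. Put
\[
(\alpha\,t,\beta\,t)=\bar z(\min(t,1)),\qquad q[e,t]=\tau_{\alpha t,\,t}(\beta\,t).
\]
This has the required values at $0$ and $n$.

Now let $n=1$. For $u:[0,1]$ put $\alpha_ut=(1-u)\cdot\alpha\,t+u\cdot t$. The paths $t\mapsto(\alpha_ut,\tau_{\alpha t,\alpha_ut}(\beta\,t))$ form a homotopy with fixed endpoints from $\bar z$ to $t\mapsto(t,q[e,t])$. Also $\bar z$ is homotopic to $z$, by the path $\eta$ of \cite[Theorem~5.1]{OP}. Since $[0,1]$ is contractible, the description of paths in a $\Sigma$-type \cite[Theorem~2.7.2]{HoTT} gives the last claim.
\end{proof}

\begin{thm}[pushouts]\label{thm:push}
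$\Fib$ supports homotopy pushouts, with judgemental computation rules for points and a propositional one for paths.
\end{thm}
\begin{proof}
Let $f:C\to A$ and $g:C\to B$ be fibrewise functions between fibrations over $\Gamma$. Let $P\,x$ be the cylinder of length $1$ on the graph $C\,x\rightrightarrows A\,x+B\,x$. Transport vertices along $p:x\sim y$ as in the sum type. For $c:C\,x$, applying $f$ or $g$ and then $\snd$ to $\lift(p,c)$ gives paths $p_*(f\,c)\sim f(p_*c)$ and $p_*(g\,c)\sim g(p_*c)$. Compose the first, the edge $p_*c$ and the reverse of the second to get a path $\omega$ in $P\,y$, and put $p_*[c,t]=\bar\omega\,t$.

This agrees with the definition on vertices. If $p$ is degenerate then $\omega=\hat c$, so $p_*$ is the identity. Lemma~\ref{lem:ind} supplies the eliminator and its computation rules. All the operations used are stable under re-indexing.
\end{proof}

\section{Schedules in a Topos}

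A \emph{word} is a finite list of \emph{letters} $(\varepsilon_1,r_1)\cdots(\varepsilon_n,r_n)$ with $\varepsilon_k\in\{\lo,\hi\}$ and $r_k:\I$. Its \emph{division points} are $t_k=r_1+\dots+r_k$ for $0\leq k\leq n$. Following~\cite{DE}, a \emph{schedule} is a word modulo insertion and deletion of letters with $r_k=0$. Schedules form an object $\Sch$ of $\E$.

\begin{defi}[schedules]\label{def:sched}
A word \emph{fits} a path $\varphi$ in $\R$ if $t_n=|\varphi|$ and, for each $k$, one of the following holds:
\begin{itemize}
\item $r_k=0$;
\item $\varepsilon_k=\lo$ and $\varphi\leq1$ on $[t_{k-1},t_k]$;
\item $\varepsilon_k=\hi$ and $\varphi\geq0$ on $[t_{k-1},t_k]$.
\end{itemize}
This depends only on the schedule that the word represents. We say that $\R$ \emph{has schedules} if $\neg(0=1)$ holds and there is a morphism $\sigma:\wp\R\to\Sch$ such that $\sigma\,\varphi$ fits $\varphi$ for all $\varphi$.
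\end{defi}

This property is inherited by slices. If $w$ fits $\varphi$ and $0\leq u\leq v\leq|\varphi|$, then clamping the division points of $w$ to $[u,v]$ gives a schedule $w|_{[u,v]}$ that fits $\varphi|_{[u,v]}$.

\begin{lem}[normalization]
If $\R$ has schedules, then $\sigma$ can be chosen so that $\sigma\,\varphi=(\lo,|\varphi|)$ whenever $\varphi$ is constantly $-1$.
\end{lem}
\begin{proof}
Let $\mu$ be the maximum of $\varphi$ over the division points of $\sigma\,\varphi$. This does not depend on the representing word. Put
\[
\lambda=|\varphi|\cdot\min(1,\max(0,-1-2\mu)).
\]
Either $\lambda=0$ or $2\mu\leq-1$. In the second case $\varphi\geq0$ is false at every division point, so each letter has length zero or is of the second kind in Definition~\ref{def:sched}. It follows that $\varphi\leq1$ everywhere. In both cases the schedule $(\lo,\lambda)\,\sigma(\varphi|_{[\lambda,|\varphi|]})$ fits $\varphi$. If $\varphi$ is constantly $-1$, then $\lambda=|\varphi|$ and the remaining letters all have length zero.
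\end{proof}

From now on $\sigma$ is normalized in this way.

\begin{lem}[patching]\label{lem:patch}
Suppose that $\R$ has schedules. Let $A$ be a family over $Z$, let $h:Z\to\R$ and let $p:\wp Z$. Suppose given a transport $\theta_\lo(q)$ for each subpath $q$ of $p$ lying in $\{h\leq1\}$, and a transport $\theta_\hi(q)$ for each subpath lying in $\{h\geq0\}$. These data determine a transport along $p$, which equals $\theta_\lo(p)$ if $h\circ p$ is constantly $-1$.
\end{lem}
\begin{proof}
Take a word representing $\sigma(h\circ p)$. Assign to its $k$th letter the identity if $r_k=0$, and $\theta_{\varepsilon_k}(p|_{[t_{k-1},t_k]})$ if that subpath lies in the region named by $\varepsilon_k$. One of these cases applies, and they agree when both do. The composite of the assigned functions is unchanged by inserting a letter of length zero, so it depends only on the schedule. If $|p|=0$, every factor is the identity. The last claim follows from normalization.
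\end{proof}

No compatibility between $\theta_\lo$ and $\theta_\hi$ is required.

\section{Schedules from Univalence}

\begin{defi}
We say that $(\E,\R)$ has \emph{enough univalent fibrations} if, in every slice of $\E$, the family underlying any fibration is isomorphic to a re-indexing of a univalent fibration. It \emph{satisfies uniformization} if, in every slice, a family over $Z$ has a tap structure whenever its restrictions to $\{h\leq1\}$ and $\{h\geq0\}$ have one, for some $h:Z\to\R$.
\end{defi}

The following family is the test case for both properties.

\begin{lem}\label{lem:test}
Suppose that $0\neq1$ and work in a slice containing a path $\varphi$ in $\R$. Put $J=[0,|\varphi|]$ and $\psi=3\varphi-1$. For $x:J$ let $F\,x$ be the object of schedules that fit $\varphi|_{[0,x]}$. Then $F$ has tap structures over $J_\lo=\{x:J\mid\psi\,x\leq1\}$ and over $J_\hi=\{x:J\mid\psi\,x\geq0\}$.
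\end{lem}
\begin{proof}
Let $\rho$ be a path from $x$ to $y$ in $J_\lo$, and let $x\leq z\leq y$. Suppose that $\psi\,z\geq2$. Then $\rho$ never takes the value $z$, so by totality the predicate $\rho\,s\leq z$ is decidable. It holds at $0$, hence at $|\rho|$. This gives $y=z$, a contradiction. By totality again $\psi\,z\leq2$, and therefore $\varphi\,z\leq1$. (In an ordered ring $3u\geq0$ implies $u\geq0$.) In the same way, if $\rho$ is a path in $J_\hi$, then $\psi\,z\geq-1$ and so $\varphi\,z\geq0$.

For a path $\rho$ from $x$ to $y$ in $J_\varepsilon$ and $w:F\,x$, define
\[
\rho_*w=w|_{[0,\min(x,y)]}\;(\varepsilon,\max(0,y-x)).
\]
By the previous paragraph this belongs to $F\,y$. It equals $w$ when $x=y$.
\end{proof}

\begin{thm}[necessity of schedules]\label{thm:nec}
If $(\E,\R)$ has enough univalent fibrations, then $\R$ has schedules.
\end{thm}
\begin{proof}
Some univalent fibration has the Booleans as a fibre. So there is a loop in its base along which transport is homotopic to negation. Under the assumption $0=1$ all paths are degenerate, so negation is the identity, which is absurd. Hence $0\neq1$.

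Now work in the slice over $\wp\R$. We must produce a schedule that fits the generic path. Prolong that path linearly at both ends to a path $\varphi$ that starts and ends at $0$. Since schedules restrict to subpaths, it suffices to treat $\varphi$.

By Lemma~\ref{lem:test} and connectedness, $F$ is a fibration over $J_\lo+J_\hi$. So there are a univalent fibration $\El$ over some $U$, morphisms $c_\varepsilon:J_\varepsilon\to U$ and isomorphisms $\El(c_\varepsilon x)\cong F\,x$. For $x$ in $J_\lo\cap J_\hi$, univalence turns the composite isomorphism into a path $q_x:c_\lo x\sim c_\hi x$. Define $c:J\to U$ by
\[
c\,x=\begin{cases}
c_\lo x&\text{if }\psi\,x\leq0\\
\bar q_x(\psi\,x)&\text{if }0\leq\psi\,x\leq1\\
c_\hi x&\text{if }1\leq\psi\,x.
\end{cases}
\]
The cases agree on their overlaps. Since $\psi=-1$ at both ends of $J$, this is a path from $c_\lo0$ to $c_\lo|\varphi|$. Transport along it gives a function $F\,0\to F\,|\varphi|$. Apply that function to the empty schedule.
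\end{proof}

\section{Lines from Equivalences}\label{sec:lines}

We next connect any two equivalent types by families over the unit interval. Let $\Eq$ be the object $\sum_{A,B:\V}(A\simeq B)$.

\begin{prop}[lines]\label{prop:lines}
Suppose that $0\neq1$. There are morphisms
\[
T:\Eq\to\V,\qquad\Lambda^-,\Lambda^+:\Eq\times[0,1]\to\V
\]
with the following properties, where $e:A\simeq B$ has underlying function $f$.
\begin{enumerate}
\item $\Lambda^-(e,0)=A$, \ $\Lambda^+(e,0)=B$ and $\Lambda^-(e,1)=T\,e=\Lambda^+(e,1)$.
\item There are functions $\out^\pm_t:\Lambda^\pm(e,t)\to B$ with $\out^-_0=f$, \ $\out^+_0=\id$ and $\out^-_1=\out^+_1$.
\item In any slice, let $e_\gamma:A_\gamma\simeq B_\gamma$ be indexed by $\gamma:\Gamma$. Tap structures on $A$ and $B$ give tap structures on the families $\Lambda^\pm(e_\gamma,t)$ over $\Gamma\times[0,1]$.
\end{enumerate}
\end{prop}
\begin{proof}
We first work over $\Eq$. In that slice every object is a constant fibration, so type-theoretic reasoning applies to $A$ and $B$. For $b:B$ the object
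\[
D_0=\textstyle\sum_{a:A}\Path_B(f\,a,b)
\]
is a retract of a homotopy fibre of $f$. So it is contractible, with centre $d_0$ say. Suppose that $D_n$, depending on $b,x_0,\dots,x_{n-1}$, is contractible with centre $d_n$. For $x_n:D_n$ put
\[
D_{n+1}=\Path_{D_n}(d_n,x_n).
\]
This is contractible again, and we let $d_{n+1}$ be its centre. Let $T$ be the object of infinite sequences $(b,x_0,x_1,\dots)$ with $x_n:D_n$.

For $d:D$ and $t:[0,1]$ put
\[
\Sing_t(D,d)=\textstyle\sum_{x:D}\{g:\Path_D(d,x)\mid(\forall s)\;g\,s=g(\min(s,t))\}.
\]
Then $\Sing_0(D,d)\cong1$ and $\Sing_1(D,d)=\sum_x\Path_D(d,x)$. Truncating paths at time $t$ makes $\Sing_t(D,d)$ a retract of $\Sing_1(D,d)$.

The entries of an element of $T$ can be grouped into pairs in two ways. The first is
\[
b:B,\quad(x_0,x_1):\Sing_1(D_0,d_0),\quad(x_2,x_3):\Sing_1(D_2,d_2),\quad\dots
\]
Writing $x_0=(a,\pi)$, the second is
\[
a:A,\quad(b,\pi):\Sing_1(B,f\,a),\quad(x_1,x_2):\Sing_1(D_1,d_1),\quad\dots
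\]
Let $T^+_t$ and $T^-_t$ be the subobjects of $T$ obtained by replacing every $\Sing_1$ by $\Sing_t$ in the first and second description respectively. Then $T^\pm_1=T$, \ $T^+_0\cong B$ and $T^-_0\cong A$. The projection $T\to B$ restricts to $\id$ on $T^+_0$ and to $f$ on $T^-_0$.

All these families are relatively $\kappa$-compact. Choose a classifying map for $T$. As $0\neq1$, the morphism $\Eq\times(1+1)\to\Eq\times[0,1]$ is monic. Realignment along it gives classifying maps $\Lambda^\pm$ for $T^\pm$ that satisfy (1). The projection to $B$ gives (2).

For (3), pull everything back to $\Gamma$. Each $D_n$ is a fibration over $\Gamma.B.D_0\cdots D_{n-1}$, because it is built from fibrations and sections using $\Sigma$ and $\Path$. Hence each occurrence of $\Sing_1$ above is a fibration. By Lemma~\ref{lem:retract}, so is its retract $\Sing_t$, with $t$ now a coordinate of the base. Thus $T^+$ and $T^-$ are limits of towers of fibrations over $\Gamma\times[0,1]$, and Lemma~\ref{lem:retract} applies once more.
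\end{proof}

The families $\Lambda^\pm$ are defined without reference to tap structures. This will allow us to generate a universe first and prove it fibrant afterwards.

\section{Univalent Completion}\label{sec:compl}

In this section we assume that $\R$ has schedules. We work in $\E/\V$, whose objects $X$ carry a family $\El:X\to\V$. Transports and tap structures on $X$ refer to that family. For use in the next section, we keep track of which transports each construction depends upon.

\begin{defi}[rules]\label{def:rule}
Let $\prec$ be a relation between objects $X$ and $Y$. For $q:\wp X$ and $p:\wp Y$, write $q\prec p$ if
\[
(\exists\rho:\I\to\I)(\forall s:\I)\;\;q\,s\prec p(\rho\,s).
\]
If $X$ and $Y$ are objects of $\E/\V$, a \emph{rule} for $\prec$ is an element of
\[
\textstyle\prod_{p:\wp Y}\Bigl(\prod_{q\prec p}\Tr(q)\Bigr)\to\Tr(p).
\]
A \emph{tap functor} is an endofunctor $G$ of $\E/\V$ that preserves $\kappa$-filtered colimits, together with a relation $\prec$ between $X$ and $GX$ and a rule for it, for each $X$. We require the following \emph{support condition}: for $f:X'\to X$, if $x\prec Gf\,y$ then $x$ is in the image of $f$.
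\end{defi}

A tap structure on $X$ induces one on $GX$ by means of the rule. The identity is a tap functor, with equality as its relation.

Tap functors are closed under composition. Indeed, if $q\prec q'\prec p$, then $q$ is related to $p$ by the composite relation, so we can apply the two rules in turn. The support condition for the composite follows by using it twice. Tap functors are also closed under countable coproducts, because a path stays in one summand.

\begin{lem}[cylinders of tap functors]\label{lem:cyl}
Let $\src,\tgt:EX\to YX$ be a graph that is natural in $X$. Suppose that $YX$ and $LX=EX\times[0,1]$ are given the structure of tap functors, with $\El(e,0)=\El(\src e)$ and $\El(e,1)=\El(\tgt e)$. Let $ZX$ be the cylinder of length $5$, with
\[
\El[e,t]=\El(e,c\,t),\qquad c\,t=\min(1,\max(0,t-2)).
\]
Then $Z$ is a tap functor, and $YX\to ZX$ preserves induced tap structures.
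\end{lem}
\begin{proof}
The functor $Z$ preserves $\kappa$-filtered colimits, being a colimit of functors that do. Define $h:ZX\to\R$ to be $-1$ on $YX$ and $h[e,t]=\min(t,5-t)-1$.

Colimits in $\E$ are stable under pullback and $0\neq1$. So $\{h\leq1\}$ consists of $YX$ with disjoint collars $EX\times[0,2]$ and $EX\times[3,5]$ attached, and $\{h\geq0\}$ is $EX\times[1,4]$. Let $g_\lo:\{h\leq1\}\to YX$ collapse the collars. Let $g_\hi:\{h\geq0\}\to LX$ send $[e,t]$ to $(e,c\,t)$. Both are morphisms over $\V$ and are natural in $X$.

Relate $y:YX+LX$ to $z:ZX$ if $g_\varepsilon z$ is defined and equals $y$ for some $\varepsilon$. If $q$ is a subpath of $p$ in the domain of $g_\varepsilon$, then $g_\varepsilon\circ q\prec p$, and a transport along $g_\varepsilon\circ q$ is a transport along $q$. So Lemma~\ref{lem:patch} provides a rule for this relation. Compose it with the rule for $Y+L$. The support condition follows from naturality of $h$ and $g_\varepsilon$. The final claim follows from the last clause of Lemma~\ref{lem:patch}.
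\end{proof}

Let $\Eq X$ be the object of triples $(a,b,e)$ with $a,b:X$ and $e:\El a\simeq\El b$. Equip $\Eq X\times[0,1]$ with either of the families $\Lambda^\pm$, and let the predecessors of $(a,b,e,t)$ be $a$ and $b$. This is a tap functor, by the following argument.

Suppose given a path $p\,s=(a_s,b_s,e_s,t_s)$ and transports along all $q\prec p$. For every path $\rho$ in $\I$, the paths $a\circ\rho$ and $b\circ\rho$ precede $p$. So we have tap structures on the families $\El a_s$ and $\El b_s$ over $\I$. Proposition~\ref{prop:lines}(3) gives a tap structure on $\Lambda^\pm(e_s,t)$ over $\I\times[0,1]$. The rule returns its transport along the path $s\mapsto(\min(s,|p|),t_s)$ of shape $|p|$. Setting $t=1$ shows that $\Eq X$ with the family $T$ is a tap functor as well.

\begin{defi}[completion]
Let $CX$ be the cylinder of Lemma~\ref{lem:cyl} on the following graph. Its object of vertices is $X+\Eq X$. Each $(a,b,e):\Eq X$ contributes an edge $e^-$ from $a$ to $(a,b,e)$ carrying $\Lambda^-$, and an edge $e^+$ from $b$ to $(a,b,e)$ carrying $\Lambda^+$.

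Put $X_0=X$ and $X_{n+1}=CX_n$, with canonical maps $j:X_n\to X_{n+1}$. The \emph{completion} $KX$ is the cylinder of Lemma~\ref{lem:cyl} on the graph with vertices $\coprod_nX_n$ and, for each vertex $x$, an edge from $x$ to $j\,x$ carrying the constant family $\El x$.
\end{defi}

By the preceding discussion $C$ and $K$ are tap functors.

\begin{thm}[univalent completion]\label{thm:compl}
If $X$ has a tap structure, then the induced tap structure on $KX$ restricts to it along $X\to KX$, and the fibration $\El$ over $KX$ is univalent.
\end{thm}
\begin{proof}
The first claim is part of Lemma~\ref{lem:cyl}. For $b:KX$ put $S=\sum_{a:KX}(\El a\simeq\El b)$. Contractibility of $S$ is a fibration of propositions over $KX$. By Lemma~\ref{lem:ind} it suffices to prove it when $b$ is a vertex, so we work in the slice over some $X_m$ with $b$ generic.

Put $S_n=\sum_{a:X_n}(\El a\simeq\El b)$. Since $\El$ is constant along the edges of $KX$, the object $S$ is itself a cylinder. Its vertices are given by maps $\iota_n:S_n\to S$, and its edges are paths $g_nz:\iota_nz\sim\iota_{n+1}(j\,z)$. For $n\geq m$ let $c_n:S_n$ be the image of $b$ paired with the identity equivalence.

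We claim that for $n\geq m$ and $z:S_n$ there is a path
\[
H_nz:j\,z\sim c_{n+1}\quad\text{in }S_{n+1}.
\]
Let $z=(a,e)$, where $e$ has underlying function $f$. The edge $e^-$ followed by the reverse of $e^+$ is a path in $X_{n+1}$ from the image of $a$ to that of $b$. By Proposition~\ref{prop:lines}(2), the functions $\out^\pm$ lift it to a path in $\sum_{a':X_{n+1}}(\El a'\to\El b)$ from $f$ to $\id$. Being an equivalence is a fibration of propositions over this object, so the path lifts to $S_{n+1}$ \cite[Lemma~3.5.1]{HoTT}. This proves the claim.

It remains to assemble these null-homotopies. For $n\geq m$ put
\[
w_nz=\iota_{n+1}(H_nz)\pc g_nz\;:\;\iota_nz\sim\iota_{n+1}c_{n+1}.
\]
Let $o=\iota_{m+1}c_{m+1}$. For $n>m$ define $k_n:\iota_nc_n\sim o$ by taking $k_{m+1}$ degenerate and $k_{n+1}=k_n\pc\rev(w_nc_n)$. For $n\geq m$ put
\[
\gamma_nz=k_{n+1}\pc w_nz\;:\;\iota_nz\sim o.
\]
Then $\gamma_nc_n\sim k_n$ for $n>m$. Naturality of $\gamma_{n+1}$ along $H_nz$ gives
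\[
\gamma_{n+1}(j\,z)\;\sim\;\gamma_{n+1}c_{n+1}\pc\iota_{n+1}(H_nz)\;\sim\;k_{n+1}\pc\iota_{n+1}(H_nz),
\]
and hence $\gamma_{n+1}(j\,z)\pc g_nz\sim\gamma_nz$. For $n<m$, define $\gamma_nz$ to be $\gamma_{n+1}(j\,z)\pc g_nz$, by downward recursion.

Transport in the fibration $(s\sim o\mid s:S)$ is, up to homotopy, composition with the reversed path. So we have the data required by Lemma~\ref{lem:ind}, and the resulting section contracts $S$ to $o$.
\end{proof}

\begin{thm}[characterization]\label{thm:main}
For a connected ordered ring $\R$ in a Grothendieck topos $\E$, the following are equivalent.
\begin{enumerate}
\item $(\E,\R)$ has enough univalent fibrations.
\item $0\neq1$ and $(\E,\R)$ satisfies uniformization.
\item $\R$ has schedules.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:nec} shows that (1) implies (3). Since (3) is inherited by slices, it implies (1) by Theorem~\ref{thm:compl} and (2) by Lemma~\ref{lem:patch}. Finally assume (2) and work over $\wp\R$. By Lemma~\ref{lem:test} and uniformization, $F$ is a fibration over $J$. Transporting the empty schedule from $0$ to $|\varphi|$ gives (3).
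\end{proof}

\section{Universes}\label{sec:univ}

The completion of a family that is closed under $\Pi$-types need not be closed under them, since it has new codes to serve as arguments. We therefore take a fixed point. Its tap structure cannot be defined by recursion on the code at which a path starts, as in~\cite[Section~6]{OP}, because paths may now reach codes of any complexity. We use recursion on the paths themselves.

A relation $\prec$ on $X$ is \emph{well-founded} if the only inductive subobject of $X$ is $X$ itself. Here a subobject is \emph{inductive} if it contains each element all of whose predecessors it contains. We write $\Acc$ for the least inductive subobject. Definition by recursion along a well-founded relation is valid in any topos.

\begin{defi}[well-founded paths]
We say that $\R$ has \emph{well-founded paths} if, for every well-founded relation $\prec$ on an object $X$ of $\E$, the relation on $\wp X$ given by Definition~\ref{def:rule} is well-founded.
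\end{defi}

This is a form of compactness for intervals. It is inherited by slices: a relation in $\E/\Gamma$ is well-founded just when it is so in $\E$, and paths in the slice are particular paths in $\E$.

A fibration $\El$ over $U$ is a \emph{closed universe} if it has codes for $\emptyset$, $1$, the Booleans, the natural numbers and $\I$, and coding functions for $\Sigma$-, $\Pi$-, $W$-, identity, sum and pushout types. We require decoding equations such as
\[
\El(\mathtt{pi}\,a\,b)=\textstyle\prod_{x:\El a}\El(b\,x)\qquad(a:U,\ b:\El a\to U)
\]
to be equalities of fibrations, including their tap structures.

\begin{thm}[univalent universes]\label{thm:univ}
Suppose that $\R$ has schedules and well-founded paths. Then every fibration is a re-indexing of a closed univalent universe. Moreover, there is a sequence of closed univalent universes $U_0,U_1,\dots$ in $\Fib$ with codes $u_i:U_{i+1}$ and functions $l_i:U_i\to U_{i+1}$ such that $\El u_i=U_i$ and $\El(l_i\,a)=\El a$.
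\end{thm}
\begin{proof}
Let the given fibration be classified by $\Gamma\to\V$. Add five points to $\Gamma$ for the five base types. Let $\Form X$ be the coproduct of $\Gamma$ and the following objects of formation data:
\begin{itemize}
\item three copies of $\sum_{a:X}(\El a\to X)$, for $\Sigma$-, $\Pi$- and $W$-types;
\item $\sum_{a:X}\El a\times\El a$, for identity types;
\item $X\times X$, for sums;
\item $\sum_{a,b,c:X}(\El c\to\El a)\times(\El c\to\El b)$, for pushouts.
\end{itemize}
Each summand is mapped to $\V$ by the corresponding type former.

\emph{$\Form$ is a tap functor.} It preserves $\kappa$-filtered colimits, because dependent products along relatively $\kappa$-compact morphisms do. The predecessors of an element are the elements of $X$ occurring in it. Thus those of $\mathtt{pi}\,a\,b$ are $a$ and all the $b\,x$, and elements of $\Gamma$ have none. The support condition is immediate.

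On $\Gamma$ the rule is the given tap structure. Consider a path $p\,s=\mathtt{pi}\,a_s\,b_s$ and transports along all $q\prec p$. These give a tap structure on $A_s=\El a_s$ over $\I$. They also give one on $\El(b_s\,x)$ over $\I.A$, since for a path $(\rho\,s,x\,s)$ in $\I.A$ the path $s\mapsto b_{\rho s}(x\,s)$ precedes $p$. Form the $\Pi$-type of these two fibrations, and transport along $s\mapsto\min(s,|p|)$. The other summands are treated in the same way, using Theorem~\ref{thm:push} for pushouts. If the given transports come from a tap structure on $X$, then stability under re-indexing shows that the induced structure on each summand is the standard one for its type former.

\emph{The universe.} The tap functor $G=K\circ\Form$ preserves $\kappa$-filtered colimits. So it has an initial algebra $GU\cong U$, reached at stage $\kappa$ of its initial chain. Let $\kappa'$ be the next cardinal of the hierarchy. The $\kappa'$-compact objects include $\V$ and are closed under finite limits, dependent products and colimits of size less than $\kappa'$. We may assume that they include $\Gamma$, by moving up the hierarchy at the outset. Hence $U$ is classified by the next universe.

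\emph{Its tap structure.} The relation between $U$ and $GU\cong U$ is a relation $\prec$ on $U$. By the support condition, every predecessor of an element in the image of $G(\Acc)\to U$ lies in $\Acc$. So this image lies in $\Acc$, which is therefore a subalgebra and hence equals $U$. Thus $\prec$ is well-founded on $U$, and by hypothesis on $\wp U$. Recursion gives an element $\theta$ of $\prod_p\Tr(p)$ such that $\theta(p)$ is the result of applying the rule for $G$ to $p$ and $(\theta(q))_{q\prec p}$.

So $\theta$ is a tap structure on $U$, and it coincides with the structure that it induces on $K(\Form U)\cong U$. By Theorem~\ref{thm:compl}, $U$ is univalent and the morphism $\Form U\to U$ over $\V$ preserves tap structures. The components of that morphism are the coding functions and the map from $\Gamma$, and they satisfy the decoding equations in $\Fib$.

For the hierarchy, obtain $U_{i+1}$ by applying the construction to the fibration over $U_i+1$ that is $\El$ on $U_i$ and has fibre $U_i$ over the extra point.
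\end{proof}

\begin{cor}
If $\R$ has well-founded paths, then the conditions of Theorem~\ref{thm:main} hold if and only if, in every slice, every fibration is a re-indexing of a closed univalent universe.\qed
\end{cor}

\section{Models}\label{sec:models}

A \emph{local cover} of a space is a set of closed subsets such that each point has a neighbourhood covered by finitely many of them. We consider two toposes.

The \emph{gros topos} of~\cite[Section~7.2]{OP} consists of sheaves for local covers on a category $\mathbf T$ of metrizable spaces. That category is generated from $\RR$ by products, closed subspaces, and exponentials with locally compact exponent.

The \emph{topological topos}~\cite{Joh} consists of sheaves on the one-point space and the generic convergent sequence $\N_\infty$. A sieve covers $\N_\infty$ if it contains every point and every subsequence has a further subsequence in the sieve. Sequential spaces embed fully in this topos, preserving limits and exponentials. The description of the covering sieves shows that local covers become epimorphic families.

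In both cases we have a full embedding $\y$ of $\mathbf T$ that preserves finite limits and exponentials with locally compact exponent, and sends local covers to epimorphic families. As in~\cite[Section~7.2]{OP}, it follows that $\R=\y\RR$ is a connected ordered ring. Also $0\neq1$ holds, and $\wp\R=\y M$, where $M$ is the space of Moore paths in $\RR$.

\subsection{Real schedules}

The next lemma is a special case of the theorem of Dyer and Eilenberg. We include a proof because we need the covers on which it holds.

\begin{lem}\label{lem:real}
In both toposes $\R$ has schedules.
\end{lem}
\begin{proof}
Let $\varphi\in M$. For odd $k$ put $\varepsilon_k=\lo$ and $\varphi_k=\varphi$. For even $k$ put $\varepsilon_k=\hi$ and $\varphi_k=1-\varphi$. Starting from $t_0=0$, let $r^*_k$ be the least $r\geq0$ such that
\[
r+\max\{\varphi_k\,s\mid t_{k-1}\leq s\leq t_{k-1}+r\}\geq1.
\]
Put $r_k=\min(r_k^*,|\varphi|-t_{k-1})$ and $t_k=t_{k-1}+r_k$. The left-hand side of the inequality is jointly continuous and strictly increasing in $r$, so each $r_k$ is continuous in $\varphi$. Moreover $M$ is the union of the two closed sets on which $r_k=0$ and on which $\varphi_k\leq1$ throughout $[t_{k-1},t_k]$.

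Any point of $M$ has a neighbourhood, a bound $L$ on the shapes of the paths in it, and a $\delta$ with $0<\delta\leq\frac14$, such that those paths vary by less than $\frac12$ on each subinterval of $[0,L]$ of length $\delta$. For such a path, suppose that $t_{k+2}<|\varphi|$ and $t_{k+2}-t_k\leq\delta$. Then $r_i=r_i^*$ for $i=k+1,k+2$. So on $[t_k,t_{k+2}]$ the path takes a value at least $1-\delta$ and a value at most $\delta$, which is impossible. Hence $t_n=|\varphi|$ for an $n$ depending only on $L$ and $\delta$.

The closed sets $M_n=\{\varphi\mid t_n=|\varphi|\}$ therefore form a local cover of $M$. The first $n$ letters define a morphism $\y M_n\to\Sch$, whose value fits the generic path by the first paragraph. These morphisms agree on overlaps, where the extra letters have length zero. They glue to the required $\sigma$.
\end{proof}

\subsection{The topological topos}

\begin{thm}\label{thm:top}
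The Moore path model in Johnstone's topological topos has a hierarchy of closed univalent universes. Every fibration is a re-indexing of a closed univalent universe.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:univ} and Lemma~\ref{lem:real}, it suffices to check that $\R$ has well-founded paths. Let $\prec$ be well-founded on $X$. Suppose that some $p_0\in\wp X(Z_0)$ is not in $\Acc$, where $Z_0$ is an object of the site.

An element belongs to $\Acc$ just when all its predecessors do. So by Kripke--Joyal semantics we can choose maps $g_n:Z_{n+1}\to Z_n$ in the site and elements $p_{n+1}\in\wp X(Z_{n+1})$ outside $\Acc$, with $p_{n+1}\prec p_ng_n$. Since $\Acc$ is a subsheaf, an element outside it stays outside on some member of any cover. We may therefore assume that each instance of $\prec$ is witnessed by a continuous $\rho_n:Z_{n+1}\times\RR_+\to\RR_+$.

The spaces $Q_n=\{(z,s)\in Z_n\times\RR_+\mid s\leq|p_n|(z)\}$ are non-empty, compact and Hausdorff. There are continuous maps
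\[
Q_{n+1}\to Q_n,\qquad(z,s)\mapsto\bigl(g_nz,\ \min(\rho_n(z,s),|p_n|(g_nz))\bigr).
\]
The inverse limit has a point $(z_n,s_n)_n$. The global elements $x_n=p_n(z_n)(s_n)$ of $X$ then satisfy $x_{n+1}\prec x_n$ for all $n$. So $\{x\mid(\forall n)\;x\neq x_n\}$ is an inductive subobject that does not contain $x_0$, a contradiction.
\end{proof}

A continuous map of sequential spaces has a tap structure exactly when it is a Hurewicz fibration in that category. One direction is path lifting. For the other, lift the homotopy $(a,p,s)\mapsto p\,s$ over the successive intervals $[n,n+1]$ and evaluate at $s=|p|$. So Theorem~\ref{thm:top} places every such Hurewicz fibration in a closed univalent universe.

\subsection{The gros topos}

\begin{cor}
The conclusions of Theorem~\ref{thm:top} also hold in the gros topos.
\end{cor}
\begin{proof}
We first show that $\wp$ preserves unions of non-empty chains of subobjects $X_\alpha$. Let $p$ be a path in their union, defined over $Z\in\mathbf T$. Local covers compose. So the space $Q=\{(z,s)\mid s\leq|p|(z)\}$ has a local cover on each member of which $p$ lands in some $X_\alpha$. The projection $Q\to Z$ is proper, so each $z$ has a closed neighbourhood whose preimage is covered by finitely many members. Over that neighbourhood $p$ is a path in a single $X_\alpha$.

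Now let $\prec$ be well-founded on $X$. Put $X_0=\emptyset$, let $X_{\alpha+1}$ consist of the elements whose predecessors lie in $X_\alpha$, and take unions at limits. The chain stabilizes at $X$. Every predecessor of a path in $X_{\alpha+1}$ is a path in $X_\alpha$. By induction, using the first paragraph at limits, $\wp X_\alpha\subseteq\Acc$ for all $\alpha$. So $\R$ has well-founded paths.
\end{proof}

\subsection{Models without univalence}

The presheaf model of~\cite[Section~7.1]{OP} does not satisfy $0\neq1$. By the first paragraph of the proof of Theorem~\ref{thm:nec}, none of its univalent fibrations has the Booleans as a fibre.

There is a less degenerate example. Consider sheaves on $\mathbf T$ for \emph{finite} closed covers. The arguments of~\cite[Section~7.2]{OP} use only finite covers. So $\R=\y\RR$ is again a connected ordered ring with $0\neq1$, the homotopy category of $\mathbf T$ embeds fully in that of the model, and the model is non-truncated.

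\begin{prop}
In this model no univalent fibration has the natural number object as a fibre.
\end{prop}
\begin{proof}
Suppose that $\El$ is univalent over $U$ and that $\El u$ is the constant sheaf $\Delta\mathbb Z$, which is isomorphic to the natural number object. Homotopic elements of $\Delta\mathbb Z$ are equal, by connectedness. So univalence gives a loop $\omega$ at $u$ along which transport is the successor function. Its shape is a real number $\ell>0$.

The half-line is covered by the two closed sets $\bigcup_k[2k\ell,(2k+1)\ell]$ and $\bigcup_k[(2k+1)\ell,(2k+2)\ell]$. Define a map to $U$ on each by running through $\omega$ on every component. The two maps are constantly $u$ on the intersection, so they glue to a morphism $\I\to U$.

Let $\N$ be the discrete space, which belongs to $\mathbf T$. Transporting $0$ along the restriction of this morphism to $[0,n\ell]$ defines a morphism $\y\N\to\Delta\mathbb Z$. Transport along a composite is homotopic to the composite of the transports, so this morphism sends the point $n$ to $n$. But any morphism $\y\N\to\Delta\mathbb Z$ is constant on the members of a finite cover, which is a contradiction.
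\end{proof}

\section{Related Work}

The notion of fibration and the interpretation of the basic type formers are due to Orton and Pitts~\cite{OP}. Schedules, and the argument of Lemma~\ref{lem:patch}, are due to Dyer and Eilenberg~\cite{DE}. We know of no earlier result showing that they are forced by univalence. Worytkiewicz~\cite{Wor} studied Hurewicz fibrations in elementary toposes and left univalence open. Awodey and Hua~\cite{AH} obtain identity types from a universe that is assumed to be a Hurewicz fibration.

The univalent universes of~\cite{KL,CCHM,Shu19} classify fibrations, and their construction depends on fibration structure being suitably local in the base. Licata, Orton, Pitts and Spitters~\cite{LOPS} show that such a classifier cannot be described in the ordinary internal language, and use a modality and a tiny interval instead. Their impossibility result does not apply here, because our universes are not required to classify all small fibrations.

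Generating a univalent universe by induction-recursion with a path constructor was proposed by Altenkirch~\cite{Alt} and discussed by Shulman~\cite{Shu14}. Van den Berg and Moerdijk~\cite{BM} constructed univalent completions of Kan fibrations of simplicial sets, using minimal fibrations. The telescope in Theorem~\ref{thm:compl} and the argument assembling its null-homotopies are adapted from van Doorn's construction of propositional truncation~\cite{vD}; see also Rijke~\cite{Rij}.

For topological spaces, the problem of joining equivalent fibrations by a fibration over a cylinder was solved by Tulley McAuley~\cite{TM}, and by Wirth~\cite{Wir} for weak fibrations. Proposition~\ref{prop:lines} solves it over an arbitrary ordered ring. Passing between the two projections from the total space of homotopy fibres is an idea taken from the decomposition of univalence in~\cite{OPdec}. The regrouping of an infinite sequence is the classical Eilenberg swindle.

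\section{Conclusion}

Transport along paths is enough structure on types to support univalence. Whether a given Moore path model has enough univalent fibrations is decided by a single statement about paths in its ring, the schedule theorem. With one further induction principle the model has a full hierarchy of univalent universes, while keeping every object as a closed type and keeping strictly associative composition of identity proofs.

Two questions remain. We do not know whether well-foundedness of paths can be dropped from Theorem~\ref{thm:univ}. Also, although the arguments carried out in the internal language are constructive, we have used classical set theory for the universes $\V_i$, the initial algebra and the examples. It would be interesting to have a fully constructive instance and to extract from it a type theory that computes univalence without Kan composition.

\end{document}
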